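\documentclass{amsart}
\usepackage{amssymb,mathtools,tikz,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.38in]{geometry}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\Op}{\mathscr{O}\mathrm{p}_\infty}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Rect}{\mathrm{Rect}}
\newcommand{\Conf}{\mathrm{Conf}}
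\newcommand{\id}{\mathrm{id}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\cube}{{\square}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Units for operads of little cubes by filling gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Horel, Krannich, and Kupers that discarding the $0$-ary operations does not change the space of derived maps between two operads of little cubes. The proof fills the gaps between dyadic boxes with copies of a unit up to homotopy. It treats all dimensions and all target operads at once, and uses neither Lurie's theorem on quasi-unital algebras nor Dunn additivity.
\end{abstract}

\maketitle

Write $E_d$ for the operad of little $d$-cubes and $E_d^{\nun}\subset E_d$ for its non-unitary part, the suboperad of operations of positive arity. A map out of $E_d$ appears to contain much more data than a map out of $E_d^{\nun}$, namely a unit and an infinite hierarchy of coherences for it. The subject of this note is a new proof of the following result, which says that for maps between little cubes operads these data come for free. Mapping spaces are taken in the $\infty$-category $\Op$ of $\infty$-operads.

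\begin{atheorem}[{Horel--Krannich--Kupers \cite{HKK}}]\label{athm:main}
Passing to non-unitary parts gives an equivalence
\[\Map(E_d,E_{d'})\overset{\simeq}{\lra}\Map(E_d^{\nun},E_{d'}^{\nun})\qquad\text{for all }d,d'\ge1.\]
\end{atheorem}

We prove it in its general form \cite[Theorem 1.4]{HKK}, where the target is an arbitrary $\infty$-operad $\cO$ (see Theorem \ref{thm:general}).

The original proof deduces this from Lurie's theorem that quasi-unital $E_d$-algebras are unital \cite[5.4.4.5]{HA}, which it transfers from symmetric monoidal $\infty$-categories to operads by a theorem of Haugseng and Kock on monoidal envelopes \cite{HaugsengKock}. Most of the work lies in Lurie's theorem, which rests on a separate treatment of associative algebras \cite[5.4.3]{HA} and on Dunn additivity \cite[5.1.2.2]{HA}. We use none of these results.

The idea is as follows. For formal reasons it is enough to find \emph{some} extension to $E_d$ of a map $A\colon E_d^{\nun}\to\cO$ that has a unit $e$ up to homotopy. View $A$ as a rule for multiplying disjoint dyadic boxes in the cube, and change this rule \emph{in the right half of the cube only}, by putting a copy of $e$ into every cell that is not occupied by an input. The new rule is still locally constant, so it defines the same $E_d^{\nun}$-algebra in both halves. In the left half this algebra is $A$. In the right half it is unital, because there the rule makes sense without any inputs.

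\begin{remark*}Some parts of the argument are adapted from earlier work.
\begin{enumerate}
\item Describing units as cancellable idempotents, as we do in Lemma \ref{lem:idem}, is an idea of Saavedra Rivano \cite{Saavedra}, developed by Kock \cite{Kock} and Joyal--Kock \cite{JoyalKock}.
\item Lemma \ref{lem:boxes} and its proof are the version for dyadic boxes of Lurie's description of $E_d$-algebras as locally constant algebras on discs \cite[5.4.5.9, 5.4.5.15]{HA}. The work of Calaque--Carmona \cite{CalaqueCarmona} on discs of a fixed minimal size influenced our use of grids, but we do not need their theorem.
\item For $d=1$ there is also Muro's theorem that the non-unitary associative operad maps to the unitary one by a homotopy epimorphism \cite{Muro}.
\end{enumerate}
We are not aware of an earlier appearance of the argument in Sections \ref{sec:gaps} and \ref{sec:halves}.
\end{remark*}

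\begin{remark*}
As in \cite{HKK}, we identify $\Op$ with the $\infty$-category underlying the model category of simplicial coloured operads \cite{CM1,CM2,HinichMoerdijk}; see also \cite[Theorem B]{ACP}. Beyond this we quote two general tools, a criterion for localisations of operads and a Seifert--van Kampen theorem. They are stated in Section \ref{sec:boxes}, and neither is concerned with units.
\end{remark*}

\section{Theorem \ref{athm:main} for arbitrary targets}

\subsection{Quasi-units}
Fix $d\ge1$. Write $\cube=(-1,1)^d$, and let $\cube_-$ and $\cube_+$ be the open halves on which the first coordinate is negative and positive, respectively. These two halves define an operation $\mu\in E_d(2)$.

Let $A\colon E_d^{\nun}\to\cO$ be a map of $\infty$-operads. Write $c$ for the image of the unique colour and $M=\Mul_{\cO}(\varnothing,c)$ for its space of $0$-ary operations. For $x,y\in M$, operadic composition gives
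\[x\cdot y=A(\mu)(x,y)\in M\qquad\text{and}\qquad \ell_x=A(\mu)(x,-),\ \ r_x=A(\mu)(-,x)\in\Mul_{\cO}(c,c).\]

\begin{definition}
A \emph{quasi-unit} for $A$ is a point $e\in M$ such that $\ell_e$ and $r_e$ are homotopic to $\id_c$. If there is one, we call $A$ \emph{quasi-unital}.
\end{definition}

For $k\ge1$, each component of $E_d(k)$ contains an iterated composite of $\mu$ with permuted inputs. A quasi-unit therefore satisfies
\begin{equation}\label{equ:absorb}
A(\theta)(-,e,\ldots,e)\simeq\id_c\quad\text{and}\quad A(\theta)(e,\ldots,e)\simeq e\qquad\text{for all }\theta\in E_d(k),\ k\ge1.
\end{equation}
We will only use these as equalities of path components.

Let $G\subset M$ be the union of the components of those $x$ for which $\ell_x$ and $r_x$ are equivalences. Let $\Idem(A)$ be the space of pairs of a point $x\in G$ and a path from $x\cdot x$ to $x$ in $M$.

\begin{lemma}\label{lem:idem}
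The space $\Idem(A)$ is contractible if $A$ is quasi-unital, and empty otherwise.
\end{lemma}

\begin{proof}
If $x\in G$ and $x\cdot x\simeq x$, then $\ell_x\ell_x\simeq\ell_{x\cdot x}\simeq\ell_x$ since $\mu$ is homotopy associative. As $\ell_x$ is invertible, this gives $\ell_x\simeq\id_c$. The same holds for $r_x$, so $x$ is a quasi-unit.

Conversely, let $e$ be a quasi-unit and fix a homotopy $\ell_e\simeq\id_c$. We obtain equivalences between spaces of paths in $M$, natural in $x\in G$,
\[\mathrm{Path}(x,e)\simeq\mathrm{Path}(x\cdot x,e\cdot x)\simeq\mathrm{Path}(x\cdot x,x).\]
The first applies the self-equivalence $y\mapsto y\cdot x$ of $M$, and the second uses the fixed homotopy. So $\Idem(A)$ is equivalent to the space of paths in $G$ that end at $e$, which is contractible.
\end{proof}

\subsection{The general statement and its reduction to an existence result}
For an $\infty$-operad $\cO$, the non-unitary part $\cO^{\nun}$ is the subcategory of $\cO^\otimes$ lying over the surjections of finite pointed sets. Write $j\colon E_d^{\nun}\to E_d$ for the inclusion. Every map $E_d^{\nun}\to\cO$ lands in $\cO^{\nun}$, so $\Map(E_d^{\nun},\cO^{\nun})\simeq\Map(E_d^{\nun},\cO)$, and under this identification passing to non-unitary parts is restriction along $j$. A map of spaces is \emph{$0$-coconnected} if it is an equivalence onto a union of components.

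\begin{theorem}\label{thm:general}
Let $d\ge1$ and let $\cO$ be an $\infty$-operad. Then
\[j^*\colon\Map(E_d,\cO)\lra\Map(E_d^{\nun},\cO)\simeq\Map(E_d^{\nun},\cO^{\nun})\]
is $0$-coconnected, and its image consists of the quasi-unital maps. In particular, it is an equivalence if $\Mul_{\cO}(\varnothing,c)$ is non-empty and $\Mul_{\cO}(c,c)$ is connected for all colours $c$.
\end{theorem}

The last sentence follows from the one before, since under its hypothesis $M$ is non-empty and each of its points is a quasi-unit. The hypothesis holds for $\cO=E_{d'}$ because $E_{d'}(0)$ and $E_{d'}(1)$ are contractible, so Theorem \ref{thm:general} implies Theorem \ref{athm:main}. We derive it from the following proposition, which asserts neither uniqueness nor naturality.

\begin{proposition}\label{prop:existence}
For every $\infty$-operad $\cO$ and every quasi-unital map $A\colon E_d^{\nun}\to\cO$, there is a map $\widehat A\colon E_d\to\cO$ with $\widehat Aj\simeq A$.
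\end{proposition}

Let $*$ be the operad with one colour and no operation other than the identity, and let $E_0$ be obtained from it by adding one $0$-ary operation. The fibre of $\Map(E_0,\cO)\to\Map(*,\cO)$ over a colour $c$ is $\Mul_{\cO}(\varnothing,c)$.

\begin{proof}[Proof of Theorem \ref{thm:general} assuming Proposition \ref{prop:existence}]
Construct a map $\iota\colon E_d^{\nun}\to\cL$ by the following pushouts in $\Op$:
\begin{enumerate}
\item adjoin a $0$-ary operation $x$, by a pushout along $*\to E_0$;
\item adjoin a path from $x\cdot x$ to $x$, by a pushout along the fold map $E_0\sqcup_*E_0\to E_0$;
\item invert $\ell_x$ and $r_x$, by two pushouts along $\{0\to1\}\to *$.
\end{enumerate}
By construction, the fibre of $\iota^*\colon\Map(\cL,\cO)\to\Map(E_d^{\nun},\cO)$ over $A$ is $\Idem(A)$. By Lemma \ref{lem:idem}, the map $\iota^*$ is thus $0$-coconnected for every $\cO$, with image the quasi-unital maps. It remains to identify $\iota$ with $j$.

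Since $j$ is quasi-unital, there is a map $p\colon\cL\to E_d$ with $p\iota\simeq j$. Since $\iota=\iota^*(\id_{\cL})$ is quasi-unital, Proposition \ref{prop:existence} gives a map $s\colon E_d\to\cL$ with $sj\simeq\iota$. Then $sp\iota\simeq\iota$, so $sp\simeq\id_{\cL}$ because $\iota^*$ is injective on components. Also $psj\simeq j$, so the self-map $ps$ of $E_d$ is an equivalence on $E_d(k)$ for $k\ge1$. It is one for $k=0$ too, as $E_d(0)$ is a point. Hence $sp$ and $ps$ are both equivalences, and therefore so is $p$.
\end{proof}

\section{The proof of Proposition \ref{prop:existence}}
There are three steps. In Section \ref{sec:boxes} we replace $E_d$ and $E_d^{\nun}$ by operads in sets, in Section \ref{sec:gaps} we insert the quasi-unit in the right half of the cube, and in Section \ref{sec:halves} we compare the two halves.

\subsection{Dyadic boxes}\label{sec:boxes}
A \emph{box} is a subset of $\cube$ that is a product of $d$ non-empty open intervals with endpoints in $\mathbf Z[1/2]$. For a box $W$, let $D(W)$ be the following operad in sets. Its colours are the boxes contained in $W$. For $k\ge0$ it has one operation $(U_1,\ldots,U_k)\to V$ if the $U_i$ are pairwise disjoint and contained in $V$, and none otherwise. Identifying each box with $\cube$ by the unique rectilinear homeomorphism defines maps of operads
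\[\gamma\colon D(W)\lra E_d\qquad\text{and}\qquad\gamma\colon D(W)^{\nun}\lra E_d^{\nun},\]
all of which are restrictions of $\gamma\colon D(\cube)\to E_d$. Call a map of $\infty$-operads \emph{locally constant} if it sends all unary operations to equivalences, and write $\Map^{\mathrm{lc}}\subset\Map$ for the components of such maps.

\begin{lemma}\label{lem:boxes}
For every box $W$ and every $\infty$-operad $\cO$, precomposition with $\gamma$ gives equivalences
\[\Map(E_d,\cO)\simeq\Map^{\mathrm{lc}}(D(W),\cO)\qquad\text{and}\qquad\Map(E_d^{\nun},\cO)\simeq\Map^{\mathrm{lc}}(D(W)^{\nun},\cO).\]
\end{lemma}

The proof uses the two tools mentioned in the introduction.
\begin{enumerate}[(a)]
\item\label{tool:loc} \cite[2.3.3.11, 2.3.3.23 (2)]{HA}. Let $\gamma\colon\cD\to\cP$ be a map of $\infty$-operads. Suppose that the $\infty$-category of colours of $\cP$ is an $\infty$-groupoid, that $\gamma$ is a weak homotopy equivalence on $\infty$-categories of colours, and that for each $X\in\cD^\otimes$ the homotopy fibres of $\cD^\otimes_{/X}\to\cP^\otimes_{/\gamma(X)}$ over active morphisms are weakly contractible $\infty$-categories. Then $\gamma^*\colon\Map(\cP,\cO)\to\Map^{\mathrm{lc}}(\cD,\cO)$ is an equivalence for all $\cO$.
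\item\label{tool:svk} \cite[A.3.1]{HA}. Let $q\mapsto Y_q$ be an order-preserving map from a poset $Q$ to the open subsets of a space $Y$. If $\{q\in Q\mid y\in Y_q\}$ is weakly contractible for each $y\in Y$, then $\hocolim_{q\in Q}Y_q\to Y$ is a weak equivalence.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:boxes}]
We check the hypotheses of \ref{tool:loc}. The colours of $D(W)$ form a poset with a largest element, and those of $E_d$ form a contractible $\infty$-groupoid since $E_d(1)\simeq *$. A fibre for $X=(V_1,\ldots,V_m)$ is a product of fibres for the individual $V_i$. So it suffices to consider a single box $V$ and the fibre over an operation $\alpha\in E_d(k)$, where $k\ge0$ in the unitary case and $k\ge1$ in the non-unitary one.

Identify $E_d(k)$ with the space $\Rect(\sqcup_k\cube,V)$ of rectilinear embeddings, and let $Q$ be the poset of $k$-tuples $U=(U_1,\ldots,U_k)$ of disjoint boxes in $V$. Consider the morphisms from $\alpha$ to $\gamma(U\to V)$ in $(E_d^\otimes)_{/\gamma(V)}$ that cover the identity of $\{1,\ldots,k\}$. They are all equivalences, and their space is the homotopy fibre over $\alpha$ of the inclusion $\prod_i\Rect(\cube,U_i)\subset\Rect(\sqcup_k\cube,V)$. The fibre in question is the unstraightening of this space-valued functor of $U\in Q$. Its classifying space is thus the homotopy fibre over $\alpha$ of the top map in the commutative square
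\[\begin{tikzcd}[row sep=0.5cm]
\hocolim_{U\in Q}\prod_i\Rect(\cube,U_i)\arrow[r]\arrow[d,"\simeq"']&\Rect(\sqcup_k\cube,V)\arrow[d,"\simeq"]\\
\hocolim_{U\in Q}\prod_iU_i\arrow[r]&\Conf_k(V).
\end{tikzcd}\]
Here $\Conf_k(V)$ is the ordered configuration space and the vertical maps evaluate at the centres. For a configuration $y$, the poset of $U\in Q$ with $y\in\prod_iU_i$ is non-empty and closed under componentwise intersection, so it is weakly contractible. By \ref{tool:svk} the bottom map is an equivalence, and hence so is the top one.
\end{proof}

\subsection{Filling gaps}\label{sec:gaps}
For $n\ge0$, a box has \emph{level $n$} if its endpoints lie in $2^{-n}\mathbf Z$, and an operation has level $n$ if all its inputs and its output do. Level $n$ implies level $n+1$. An \emph{$n$-cell} is a box of level $n$ with all sides of length $2^{-n}$. Note that an $n$-cell is either contained in a given box of level $n$ or disjoint from it. Let $K_n$ be the finite set of $n$-cells in the right half $\cube_+$.

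\begin{definition}
The \emph{$n$-gaps} of an operation $(U_1,\ldots,U_k)\to V$ of level $n$ are the cells in $K_n$ that lie in $V$ but in none of the $U_i$ (see Figure \ref{fig:gaps}).
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.4]
\fill[gray!30] (0,-4) rectangle (4,4);
\draw[gray] (0,-4) grid (4,4);
\draw[thick] (-4,-4) rectangle (4,4);
\draw[thick,fill=white] (-3,1) rectangle (2,3);
\draw[thick,fill=white] (1,-3) rectangle (3,-1);
\node at (-0.5,2) {$U_1$};
\node at (2,-2) {$U_2$};
\node at (-2,-4.8) {$\cube_-$};
\node at (2,-4.8) {$\cube_+$};
\end{tikzpicture}
\caption{An operation $(U_1,U_2)\to\cube$ of level $2$, with its $2$-gaps shaded.}\label{fig:gaps}
\end{figure}

The $(n+1)$-gaps arise by subdividing the $n$-gaps, so the property of having no gaps does not depend on $n$. We define suboperads $T\subset H\subset D(\cube)$, both containing all colours:
\begin{itemize}
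\item $T$ consists of the operations of positive arity that have no gaps;
\item $H$ consists of all operations of positive arity, and the operations $\varnothing\to V$ for which $V$ meets $\cube_+$.
\end{itemize}
Both are closed under composition. For $T$, choose a common level $n$: a cell of $K_n$ in the output lies in one of the intermediate boxes, and hence in one of the inputs. For $H$, a box meets $\cube_+$ as soon as a smaller one does.

Let $T_n\subset H_n$ be the full suboperads on the boxes of level $n$. The point of these definitions is that $H_n$ is obtained from $T_n$ by adjoining $0$-ary operations \emph{freely}.

\begin{lemma}\label{lem:free}
The operations $\varnothing\to C$ for $C\in K_n$ define a pushout square in $\Op$
\[\begin{tikzcd}[row sep=0.5cm]
\bigsqcup_{K_n}{*}\arrow[r]\arrow[d]&T_n\arrow[d]\\
\bigsqcup_{K_n}E_0\arrow[r]&H_n.
\end{tikzcd}\]
\end{lemma}

\begin{proof}
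In simplicial coloured operads, the left map is a cofibration between cofibrant objects. Choose a cofibrant replacement $P\to T_n$ that is the identity on colours. The homotopy pushout is then the strict pushout $P'$, which freely adjoins to $P$ one $0$-ary operation for each cell in $K_n$. An operation of $P'$ is an operation of $P$ with some of its inputs plugged by these new operations, up to reordering the plugged inputs. Since $P$ maps to $T_n$, the inputs of any of its operations are distinct boxes. After ordering $K_n$ we therefore have
\[P'(U_1,\ldots,U_k;V)=\bigsqcup_{S\subset K_n}P(U_1,\ldots,U_k,S;V)\simeq\bigsqcup_{S\subset K_n}T_n(U_1,\ldots,U_k,S;V).\]
The summand for $S$ on the right is a point if $(U_1,\ldots,U_k)\to V$ is an operation of $D(\cube)$, the set of its $n$-gaps is $S$, and $k+|S|\ge1$. Otherwise it is empty. The inequality is automatic for $k\ge1$, and for $k=0$ it says that $V$ meets $\cube_+$. So the right-hand side is $H_n(U_1,\ldots,U_k;V)$, and $P'\to H_n$ is a weak equivalence.
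\end{proof}

\begin{lemma}\label{lem:fill}
If $A\colon E_d^{\nun}\to\cO$ is quasi-unital, then there is a locally constant map $B\colon H\to\cO$ with $B|_T\simeq A\gamma|_T$.
\end{lemma}

\begin{proof}
Let $F_n$ be the fibre of $\Map(H_n,\cO)\to\Map(T_n,\cO)$ over $A\gamma|_{T_n}$. As $H$ and $T$ are the increasing unions of the $H_n$ and the $T_n$, the space of extensions of $A\gamma|_T$ to $H$ is the homotopy limit of the tower $F_0\leftarrow F_1\leftarrow\cdots$. By Lemma \ref{lem:free}, evaluation on the operations $\varnothing\to C$ is an equivalence
\[F_n\simeq M^{K_n}.\]
Choose a quasi-unit $e$ and let $F_n^e\subset F_n$ be the component of $(e,\ldots,e)$.

Subdividing a cell $C\in K_n$ into $(n+1)$-cells gives an operation $(C_1,\ldots,C_{2^d})\to C$ of $T_{n+1}$, whose composite with the operations $\varnothing\to C_i$ is $\varnothing\to C$. An extension in $F^e_{n+1}$ thus sends $\varnothing\to C$ to $A(\theta)(e,\ldots,e)$ for some $\theta\in E_d(2^d)$, which is homotopic to $e$ by \eqref{equ:absorb}. So $F^e_{n+1}$ maps to $F^e_n$. A tower of non-empty connected spaces has non-empty homotopy limit: choose a point in each space, and join it by a path to the image of the next point. This gives an extension $B$ whose restriction to $H_n$ lies in $F_n^e$ for all $n$.

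Now let $U\to V$ be a unary operation, say of level $n$ and with $n$-gaps $C_1,\ldots,C_m$. It is the composite of the operation $(U,C_1,\ldots,C_m)\to V$ of $T_n$ with the operations $\varnothing\to C_i$. So $B$ sends it to $A(\theta)(-,e,\ldots,e)$ for some $\theta\in E_d(m+1)$, which is an equivalence by \eqref{equ:absorb}.
\end{proof}

\subsection{Comparing the two halves}\label{sec:halves}
Directly from the definitions, we have inclusions
\[D(\cube)^{\nun}\subset H,\qquad D(\cube_+)\subset H,\qquad\text{and}\qquad D(\cube_-)^{\nun}\subset T.\]

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Let $B\colon H\to\cO$ be as in Lemma \ref{lem:fill}. It is locally constant, so by Lemma \ref{lem:boxes} there are maps $A'\colon E_d^{\nun}\to\cO$ and $\widehat A\colon E_d\to\cO$ with
\[B|_{D(\cube)^{\nun}}\simeq A'\gamma\qquad\text{and}\qquad B|_{D(\cube_+)}\simeq\widehat A\gamma.\]
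On $D(\cube_-)^{\nun}\subset T$ we have $A\gamma\simeq B\simeq A'\gamma$, so $A\simeq A'$ by Lemma \ref{lem:boxes} for $W=\cube_-$. On $D(\cube_+)^{\nun}$ we have $A'\gamma\simeq B\simeq\widehat Aj\gamma$, so $A'\simeq\widehat Aj$ by Lemma \ref{lem:boxes} for $W=\cube_+$. Hence $A\simeq\widehat Aj$.
\end{proof}

This completes the proof of Theorem \ref{thm:general}, and with it that of Theorem \ref{athm:main}.

\begin{remark}
In \cite[Section 2]{HKK}, variants of Theorem \ref{athm:main} for tangential structures, for localised operads, and for one-coloured operads are deduced from the statement for arbitrary targets. Those deductions apply unchanged to Theorem \ref{thm:general}, so these variants no longer depend on \cite[5.4.4.5]{HA} either. The other result of \cite{HKK}, that endomorphisms of $E_d$ are invertible, is independent of Theorem \ref{athm:main} and is not treated here.
\end{remark}

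\end{document}
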